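\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\card}{card}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hc}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}

\title{Extensions of all degrees between non-generic principal series of $G(F)$}
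\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Context}

Let $F$ be an extension of $\Qp$ of degree $d$ and $G$ a split connected reductive group over $F$. We study extensions between principal series of $G(F)$, either smooth modulo $p$ or unitary continuous.

In degree one these were computed by Hauseux \cite{Ha1}. For $F=\Qp$ his theorem has hypotheses on $G$ and, for self-extensions, a genericity hypothesis. He removed most of them in \cite{Ha2}. Non-generic self-extensions remained undetermined when the centre of $G$ is disconnected and, in characteristic zero, when $p=2$.

In higher degree, \cite[Théorème 5.3.1]{Ha1} treats strongly generic characters modulo $p$. It concerns the locally admissible category and assumes a conjecture of Emerton. Heyer \cite[Theorem B]{He2} proved the analogous result unconditionally in the category of all smooth representations (see also \cite{HMS}). In both cases genericity leaves a single row in a spectral sequence. For non-generic characters there are several rows, and one needs the differentials. Apart from $\GL_2(\Qp)$ \cite{Em,Pa}, the results we know about them concern degree one \cite{Ha2} and, conditionally, degree $d$ \cite{Ha4}.

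We compute all the groups $\Ext^n$ modulo $p$, for every $G$ and all characters, when $F$ contains the $p$-th roots of unity. This includes every $2$-adic field. For the other fields we determine the first differential and obtain the exact answer in several cases. We also complete the computation of $\Ext^1$.

\subsection*{Main results}

We use the same letter for an algebraic group and its $F$-points. Let $B=TN$ be a Borel subgroup, with $T$ split of rank $r$. Let $\Delta\subset\Phi^+$ be the simple and positive roots, $\rho$ the half-sum of $\Phi^+$, and $W$ the Weyl group, with length $\ell$. Let $E/\Qp$ be a finite extension with residue field $k$, and put $\varepsilon(x)=\mathrm N_{F/\Qp}(x)\,|\mathrm N_{F/\Qp}(x)|_p$. For characters $\chi,\chi'$ of $T$ we set
\begin{gather*}
I(\chi)=\Ind_B^G\chi,\qquad w\cdot\chi=w(\chi)\,\bigl(\varepsilon\circ(\rho-w\rho)\bigr),\\
W(\chi',\chi)=\{w\in W\mid \chi'=w\cdot\chi\}.
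\end{gather*}
A root $\gamma$ is \emph{singular} for $\chi$ if $\chi\circ\gamma^\vee=\varepsilon^{\langle\rho,\gamma^\vee\rangle}$. We write $\Phi_\chi$ for the set of singular roots. Modulo $p$, extensions are taken in the category of smooth representations. The algebra $\Hc^\bullet(T,k)=\Ext^\bullet_T(\chi,\chi)$ acts on them through $I$. Its Poincaré series is $(1+q)^{r(d+1)}$ if $\mu_p\not\subset F$, and $(1+q)^{r(d+1)}(1-q)^{-r}$ if $\mu_p\subset F$.

\begin{theo}\label{th:A}
Let $\chi,\chi':T\to k^\times$ be smooth characters. Assume that $\mu_p\subset F$ or that $\Phi_\chi=\emptyset$. Then for every $n$
\[
\Ext^n_G\bigl(I(\chi'),I(\chi)\bigr)\cong\bigoplus_{w\in W(\chi',\chi)}\Hc^{\,n-d\ell(w)}(T,k).
\]
More precisely, $\Ext^\bullet_G(I(\chi'),I(\chi))$ is a free $\Hc^\bullet(T,k)$-module with a basis indexed by $W(\chi',\chi)$. The element indexed by $w$ can be taken to be a Yoneda product of $\ell(w)$ classes of degree $d$, along any reduced decomposition of $w$.

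If the assumption fails, the formula is false in degree $d$ for the self-extensions of some $I(w\cdot\chi)$.
\end{theo}

The statement on products proves, in the smooth category, the expectation of \cite[Remarque 5.3.3]{Ha1}.

To treat the other fields, fix a basis $x_0,\dots,x_d$ of the continuous homomorphisms $F^\times\to\Zp$. For a root $\gamma$ put
\[
e_\gamma=(x_0\circ\gamma)\cup\dots\cup(x_d\circ\gamma)\in \Hc^{d+1}(T,\Zp).
\]

\begin{theo}\label{th:B}
Assume $\mu_p\not\subset F$, and let $\chi,\chi':T\to k^\times$ be smooth characters. Let $K^\bullet$ be the free graded $\Hc^\bullet(T,k)$-module on generators $h_w$ of degree $d\ell(w)$, for $w\in W(\chi',\chi)$. There are scalars $c(w,\gamma)\in k^\times$ such that
\[
\partial h_w=\sum_{\substack{\gamma\in\Phi_\chi\cap\Phi^+\\ \ell(ws_\gamma)=\ell(w)-1}}c(w,\gamma)\,e_\gamma\,h_{ws_\gamma}
\]
makes $K^\bullet$ a complex, and
\[
\dim_k\Ext^n_G\bigl(I(\chi'),I(\chi)\bigr)\le\dim_k\Hc^n(K^\bullet)\qquad\text{for all }n.
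\]
Equality holds in each of the following cases.
\begin{enumerate}[(i)]
\item $n<2d$; or $n=2d$, the centre of $G$ is connected, and $G$ has no factor of type $G_2$ if $p=3$.
\item $n$ is arbitrary and the stabiliser of $\chi$ for the dot action has order at most $2$.
\item $n$ is arbitrary and $G$ is $\GL_3$ or $\PGL_3$.
\end{enumerate}
\end{theo}

In these cases the dimensions do not depend on the scalars. Closed formulas for (ii) and (iii) are given in \S\ref{ss:B}. For instance, if $G=\PGL_3(\Qp)$ with $p$ odd and $\chi=\chi'=\varepsilon\circ\rho$, the dimensions in degrees $0,\dots,7$ are $1,4,8,9,9,8,4,1$, and they vanish beyond.

In degree one we need no hypothesis on $G$, $p$ or the characters. Only $F=\Qp$ has to be considered, by \cite[Théorème 1.2]{Ha1}.

\begin{theo}\label{th:C}
Let $F=\Qp$ and put $\Delta'=\{\alpha\in\Delta\mid\chi'=s_\alpha\cdot\chi\}$. The cokernel of the injection $\Ext^1_T(\chi',\chi)\hookrightarrow\Ext^1_G(I(\chi'),I(\chi))$ has the following dimension.
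\begin{enumerate}[(i)]
\item For unitary continuous characters with values in $E^\times$, and extensions of admissible unitary Banach representations, it is $\card(\Delta'\smallsetminus\Phi_\chi)$.
\item For smooth characters with values in $k^\times$, it is $\card\Delta'-c$. Here $c=0$ if $p=2$ or $\chi'\ne\chi$. Otherwise $c$ is the number of elements in the image of $\Delta\cap\Phi_\chi$ in $X^*(T)/pX^*(T)$.
\end{enumerate}
\end{theo}

When the centre is connected, (i) shows that every self-extension of a unitary principal series is induced from $T$. This was expected in \cite[Remarque 5.2.2]{Ha1} and proved in \cite{Ha2} for $p\ne2$. Part (ii) exhibits an exception for $\SL_3(\mathbb Q_3)$. Its two simple roots agree modulo $3$, so $I(\varepsilon\circ\rho)$ has a self-extension modulo $3$ that is not induced from $T$.

The statement one would like is equality in Theorem \ref{th:B} in all cases. We neither prove nor disprove it. We also do not address Emerton's conjecture.

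\subsection*{Methods}

In Section \ref{s:2} we filter $I(\chi')$ by Bruhat cells. Each cell carries a class $h_w$ of degree $d\ell(w)$ which replaces the Haar measure. The first page of the resulting spectral sequence is the one found by Hauseux and Heyer. We add a description of $h_w$ by Poincaré duality, which shows that it remains a generator on any subgroup with an open orbit.

In Section \ref{s:3} we prove that these classes multiply along reduced decompositions. We then compute the first differential by restricting to a line transverse to a Schubert divisor. The result is $e_\gamma$ times the number of roots of unity in $F$, which explains the two cases above. We also show, by a symmetry argument in the manner of Gelfand and Kazhdan, that a rank one class has square zero. The theorems are deduced in Section \ref{s:4}.

\subsection*{Notation and conventions}

Let $\cO$ be the ring of integers of $E$ and $\varpi$ a uniformiser. Until \S\ref{ss:C}, representations are smooth with coefficients in $A=\cO/\varpi^a$ for some $a\geq 1$. We regard extensions as morphisms in the derived category, so that the Yoneda product is composition. We write $\mu$ for the group of roots of unity of $F$. Note that $\mu_p\not\subset F$ forces $p$ to be odd. Our $B$ is the group denoted $B^-$ in \cite{Ha1}.

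For a root $\gamma$ put $\nu_\gamma(\chi)=(\chi\circ\gamma^\vee)\,\varepsilon^{-\langle\rho,\gamma^\vee\rangle}$, so that $\gamma$ is singular exactly when $\nu_\gamma(\chi)=1$. We have
\begin{equation}\label{eq:nu}
\nu_{w\gamma}(w\cdot\chi)=\nu_\gamma(\chi),\qquad s_\gamma\cdot\chi=\chi\,\bigl(\nu_\gamma(\chi)^{-1}\circ\gamma\bigr).
\end{equation}
For characters $\eta,\chi$ of $T$, the module $\Ext_T^\bullet(\eta,\chi)$ is killed by $\eta(t)-\chi(t)$ for every $t\in T$.

\numberwithin{theo}{subsection}

\section{Haar classes and the Bruhat filtration}\label{s:2}

We construct the classes $h_w$ and the spectral sequence. For $A=k$, Lemmas \ref{l:haar} and \ref{l:infl} and the first page are due to Heyer \cite{He1,He2}. We give proofs because we need them over $A$ and in an explicit form.

\subsection{Haar classes}

We use the following results of Lazard \cite[V.2.2.6, V.2.5.8]{La}; see also \cite[I.4.5]{Se}, \cite{Ko} and \cite[Proposition 3.1.8]{Ha1}. Let $\Gamma$ be a $p$-adic Lie group of dimension $g$.
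\begin{itemize}
\item For every small enough compact open subgroup $K$, the cup product $\Hc^n(K,A)\times \Hc^{g-n}(K,A)\to \Hc^g(K,A)\cong A$ is perfect. Corestriction between such subgroups is adjoint to restriction, and is bijective in degree $g$.
\item The group $\Gamma$ acts on the line $o_\Gamma=\varprojlim_K\Hc^g(K,A)$ by the inverse of $\det\mathrm{Ad}\cdot|\det\mathrm{Ad}|_p$.
\item If $L\subset\Lie\Gamma$ is a lattice and $j$ is large, then $\Hc^\bullet(\exp(p^jL),k)=\Lambda^\bullet\Hom(p^jL,k)$, functorially.
\end{itemize}
Let $H\subset\Gamma$ be a closed subgroup of codimension $D$. Let $\delta:H\to A^\times$ be the inverse of $\det\cdot|\det|_p$ for the adjoint action on $\Lie\Gamma/\Lie H$. Let $\xi$ be a character of $\Gamma$.

\begin{lemm}\label{l:haar}
The $A$-module $\Ext^D_\Gamma(\cInd_H^\Gamma\xi\delta,\xi)$ is free of rank one. If $h$ is a generator and $\pi$ is a bounded complex of representations of $H$, then $y\mapsto h\circ\cInd(y)$ is an isomorphism
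\[
\Ext^n_H(\pi,\xi\delta)\iso\Ext^{n+D}_\Gamma(\cInd_H^\Gamma\pi,\xi).
\]
\end{lemm}

\begin{proof}
The functor $\cInd_H^\Gamma$ is exact and commutes with direct sums. It therefore has a right adjoint $R$, which preserves injectives. We must show that the derived functor of $R$ sends $\xi$ to $\xi\delta[-D]$.

Its $n$-th cohomology is the colimit of $\Ext^n_\Gamma(\cInd_J^\Gamma A,\xi)$ over small compact open subgroups $J\subset H$. Write $J$ as a decreasing intersection of small compact open subgroups $K_i$ of $\Gamma$. Then $\cInd_J^\Gamma A$ is the union of the $\cInd_{K_i}^\Gamma A$. The groups $\Hc^n(K_i,\xi)$ are finite, so duality for $K_i$ and then for $J$ gives
\begin{align*}
\Ext^n_\Gamma(\cInd_J^\Gamma A,\xi)&=\varprojlim_{\mathrm{cores}}\Hc^n(K_i,\xi)
=\Hom_A\bigl(\Hc^{g-n}(J,A),\,o_\Gamma\otimes\xi\bigr)\\
&=\Hc^{n-D}(J,A)\otimes\Hom_A(o_H,o_\Gamma)\otimes\xi .
\end{align*}
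As $J$ shrinks, the transition maps are the restrictions on $\Hc^{n-D}(J,A)$. The colimit is therefore zero for $n\ne D$, and is $\Hom_A(o_H,o_\Gamma)\otimes\xi=\xi\delta$ for $n=D$.
\end{proof}

We call a generator $h$ a \emph{Haar class}. The twist of a Haar class by a character of $\Gamma$ is again one. By the projection formula, the isomorphism of the lemma commutes up to sign with composition by classes in $\Ext^\bullet_\Gamma(\xi,\xi')$.

The proof also describes $h$. For a small compact open subgroup $K\subset\Gamma$, let $1_K\in\cInd_H^\Gamma\xi\delta$ be the $K$-invariant function with support $HK$ and value $1$ at $1$. Then, up to a unit,
\begin{equation}\label{eq:PD}
\text{$h\circ1_K\in\Hc^D(K,A)$ is the Poincaré dual of $H\cap K$.}
\end{equation}
This means that cup product with $h\circ 1_K$ is the restriction map from $\Hc^{g-D}(K,A)$ to $\Hc^{g-D}(H\cap K,A)\cong A$.

\begin{lemm}\label{l:trans}
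Let $\varphi:\Gamma'\to\Gamma$ be a morphism such that $\Lie\Gamma'\to\Lie\Gamma/\Lie H$ is onto, and put $H'=\varphi^{-1}(H)$. Pull a Haar class back along $\varphi$ and restrict it to the functions supported on the open orbit $H'\backslash\Gamma'$. The result is a Haar class for $H'\subset\Gamma'$.
\end{lemm}

\begin{proof}
Choose a lattice $L'\subset\Lie\Gamma'$. Add to its image a large lattice of $\Lie H$ to obtain a lattice $L\subset\Lie\Gamma$ with
\[
L'/(L'\cap\Lie H')\iso L/(L\cap\Lie H).
\]
Multiply both lattices by a large power of $p$, and put $K=\exp L$ and $K'=\exp L'$. Then $H\cap K=\exp(L\cap\Lie H)$ and $HK=H\varphi(K')$.

By \eqref{eq:PD}, the reduction of $h\circ1_K$ modulo $\varpi$ spans the line $\Lambda^D\Hom(L/(L\cap\Lie H),k)$ in $\Hc^D(K,k)$. Its pullback to $K'$ is nonzero. Hence the restricted class is not divisible by $\varpi$, and so it is a generator.
\end{proof}

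\begin{lemm}\label{l:infl}
Let $H=H_0\ltimes U$ be an algebraic subgroup of a Borel subgroup, with $U$ unipotent. If $\xi$ is a character of $H_0$ and $\pi$ is a bounded complex of representations of $H_0$, then inflation gives $\Ext^\bullet_{H_0}(\pi,\xi)\iso\Ext^\bullet_H(\pi,\xi)$.
\end{lemm}

\begin{proof}
The derived right adjoint of inflation, applied to $\xi$, has cohomology $\varinjlim_J\Hc^n(JU,\xi)$, where $J\subset H_0$ is compact open. Exhaust $U$ by compact open subgroups $U_i$ normalised by $J$.

For $j>0$ the projective system $\Hc^j(U_i,A)$ is pro-zero. Indeed, the Hochschild--Serre spectral sequence reduces this to $U=F$. There, restriction from a lattice $L$ to $p^aL$ is zero in positive degrees. Thus $\Hc^n(JU,\xi)=\varprojlim\Hc^n(JU_i,\xi)=\Hc^n(J,\xi)$. The colimit over $J$ is $\xi$, in degree zero.
\end{proof}

\subsection{The spectral sequence}

Let $Y\subset G$ be a locally closed union of cells $BwB$. We write $w\in Y$ when $BwB\subset Y$. Let $C_Y(\chi')$ be the $B$-representation of locally constant functions on $Y$ that transform by $\chi'$ on the left and have compact support modulo $B$. An open subset of $Y$ and its complement give a short exact sequence (see the proof of \cite[Proposition 2.1.3]{Ha1}). Frobenius reciprocity gives
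\[
\Ext^\bullet_G\bigl(I(\chi'),I(\chi)\bigr)=\Ext^\bullet_B\bigl(C_G(\chi'),\chi\bigr).
\]

For one cell we have $C_w(\chi')=\cInd_{B\cap w^{-1}Bw}^B w^{-1}(\chi')$. Here $D=d\ell(w)$ and $\delta=\varepsilon^{-1}\circ(\rho-w^{-1}\rho)$. We thus have a Haar class $h_w:C_w(\chi')\to(w^{-1}\cdot\chi')[d\ell(w)]$. By Lemmas \ref{l:haar} and \ref{l:infl}, the map $x\mapsto x\circ h_w$ is an isomorphism
\begin{equation}\label{eq:cell}
\Ext^n_T(w^{-1}\cdot\chi',\chi)\iso\Ext_B^{n+d\ell(w)}\bigl(C_w(\chi'),\chi\bigr).
\end{equation}
Filtering by length gives a spectral sequence of $\Hc^\bullet(T,A)$-modules converging to $\Ext^\bullet_B(C_Y(\chi'),\chi)$. Its differential $\partial_j$ lowers the length by $j$ and raises the total degree by one. For $A=k$ the first page is
\begin{equation}\label{eq:E1}
E_1=\bigoplus_{w\in W(\chi',\chi),\ w\in Y}\Hc^\bullet(T,k)\,h_w .
\end{equation}

Let $f\in\Ext_B^{dl}(C_Y(\chi'),\chi)$. By \eqref{eq:cell}, the cells of length greater than $l$ contribute nothing in degrees at most $dl$. So $f$ comes from a unique class on the closed union of the cells of length at most $l$. That class can be restricted to each cell of length $l$. We say that $f$ is a \emph{lift} of $h_w$ if $\ell(w)=l$ and these restrictions are a Haar class on the cell $w$ and zero on the others. If $h_w$ has a lift, it is killed by all the differentials.

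\section{Products and differentials}\label{s:3}

We first show that lifts can be multiplied. We then compute $\partial_1$ and the square of a lift in rank one.

\subsection{Products}

Let $s=s_\alpha$ with $\alpha\in\Delta$, and let $P=B\cup BsB$ have standard Levi subgroup $M$. Write $B_M=B\cap M$ and $I_M=\Ind_{B_M}^M$. Let $Y$ be a locally closed union of double cosets $PyB$. Taking compactly supported sections over $Y$ of $\Ind_P^G\pi$ defines an exact functor $\pi\mapsto C^P_Y(\pi)$, and $C^P_Y(I_M(\chi'))=C_Y(\chi')$. A class $t\in\Ext^\bullet_M(I_M(\chi_0),I_M(\chi_1))$ therefore gives a morphism between shifts of $C_Y(\chi_0)$ and $C_Y(\chi_1)$, still denoted $t$. For $Y=G$ it is $\Ind_P^Gt$.

\begin{prop}\label{p:prod}
Let $t\in\Ext^d_M(I_M(s\cdot\chi_1),I_M(\chi_1))$ be a lift of $h_s$. Let $f\in\Ext_B^{d\ell(w)}(C_Y(\chi_1),\chi)$ be a lift of $h_w$, where $\ell(sw)>\ell(w)$. Then $f\circ t$ is a lift of $h_{sw}$.
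\end{prop}

\begin{proof}
Suppose $\ell(sy)>\ell(y)$. Then $C^P_{PyB}(\pi)$ is compactly induced from $B\cap y^{-1}Py$. This group has codimension $d\ell(y)$ in $B$. It is the semidirect product of $y^{-1}B_My$ with a unipotent group acting trivially on $\pi$. Lemmas \ref{l:haar} and \ref{l:infl} give an isomorphism
\begin{equation}\label{eq:P}
\Ext^n_{B_M}(\pi,y\cdot\chi)\iso\Ext_B^{n+d\ell(y)}\bigl(C^P_{PyB}(\pi),\chi\bigr),
\end{equation}
natural for $\pi$ in the bounded derived category of $B_M$. When $\pi$ is a principal series, its open and closed cells correspond to the cells $sy$ and $y$.

Let $Y'\subset Y$ be the closed union of the $PyB$ with $\ell(y)<\ell(sy)$ and $\ell(y)\le\ell(w)$. All cells outside $Y'$ are longer than $w$. Hence $f$, and therefore $f\circ t$, comes from $Y'$.

Let $y$ be as above with $\ell(y)=\ell(w)$. By \eqref{eq:P}, the restriction of $f$ to $PyB$ is a $B_M$-homomorphism $I_M(\chi_1)\to y\cdot\chi$. It factors through the evaluation $\mathrm{ev}$ at $1$, by \eqref{eq:cell} for $M$. It is thus zero for $y\ne w$, and a unit times $\mathrm{ev}$ for $y=w$.

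By naturality of \eqref{eq:P}, the restriction of $f\circ t$ to $PyB$ is zero for $y\ne w$, and a unit times $\mathrm{ev}\circ t$ for $y=w$. The latter is a Haar class on the open cell of $M$. The cells $sy$ are all the cells of length $\ell(w)+1$ in $Y'$, so the proposition follows.
\end{proof}

\subsection{The first differential}

\begin{lemm}\label{l:Gm}
Let $h\in\Ext^d_{F^\times}(\Cc(F^\times),A)$ be a Haar class. The connecting map of
\begin{equation}\label{eq:Gm}
0\to\Cc(F^\times)\to\Cc(F)\to A\to0
\end{equation}
sends $h$ to $u\,|\mu|\,x_0\cup\dots\cup x_d$ for some $u\in A^\times$.
\end{lemm}

\begin{proof}
Write $\cO_F^\times=\mu\times U$ with $U\cong\Zp^d$. We may assume that $x_0$ is the valuation and that $x_1,\dots,x_d$ restrict to a basis of $\Hom(U,\Zp)$. For a small open subgroup $U_0\subset U$, the class $h\circ1_{U_0}$ generates $\Hc^d(U_0,A)$ by \eqref{eq:PD}.

The function $1_{\cO_F^\times}$ is the sum of the translates of $1_{U_0}$. So $h\circ1_{\cO_F^\times}$ is the corestriction of this generator. Corestriction from $U_0$ to $U$ is bijective in degree $d$. Corestriction from $U$ to $\mu\times U$ is $|\mu|$ times inflation. Therefore $h\circ1_{\cO_F^\times}$ is a unit times $|\mu|\,x_1\cup\dots\cup x_d$.

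The translates of $1_{\cO_F^\times}$ and of $1_{\cO_F}$ span a subsequence of \eqref{eq:Gm}. It is the standard resolution $0\to A[\Z]\to A[\Z]\to A\to0$ for $\Z=F^\times/\cO_F^\times$. Its connecting map $\Hc^d(\cO_F^\times,A)\to\Hc^{d+1}(F^\times,A)$ sends the restriction of a class $x$ to $\pm x_0\cup x$.
\end{proof}

Let $\chi'=w\cdot\chi$ and $\ell(w')=\ell(w)-1$. The component of $\partial_1h_w$ at $w'$ is the image of $h_w$ under the connecting map of
\begin{equation}\label{eq:two}
0\to C_w(\chi')\to C_{BwB\cup Bw'B}(\chi')\to C_{w'}(\chi')\to0 .
\end{equation}
This sequence splits unless $w'$ is below $w$ in the Bruhat order, that is, unless $w=w's_\gamma$ with $\gamma\in\Phi^+$. In that case \eqref{eq:cell} identifies the component with a class $e(w,w')\in\Ext_T^{d+1}(s_\gamma\cdot\chi,\chi)$.

\begin{prop}\label{p:euler}
\begin{enumerate}[(i)]
\item The class $e(w,w')$ is killed by $\nu_\gamma(\chi)(z)-1$ for every $z\in F^\times$.
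\item If $\gamma\in\Phi_\chi$, then $e(w,w')=u\,|\mu|\,e_\gamma$ for some $u\in A^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
The split reductive group $\widetilde G=G\rtimes T_{\mathrm{ad}}$ has maximal torus $T\times T_{\mathrm{ad}}$. It has the same flag variety and the same coroots as $G$. Extend $\chi$ trivially to $T_{\mathrm{ad}}$. By Lemma \ref{l:trans}, the class $e(w,w')$ for $G$ is the restriction of the one for $\widetilde G$, up to a unit. We may therefore replace $G$ by $\widetilde G$ and assume that $\gamma:T\to F^\times$ is surjective. Part (i) now follows from \eqref{eq:nu}.

For (ii), let $N^-$ be the opposite of $N$, and put $N'=N\cap w'^{-1}N^-w'$ and $B'=TN'$. The map $(v,n)\mapsto Bw'vn$ identifies $(N^-\cap w'^{-1}N^-w')\times N'$ with an open neighbourhood of the cell $w'$ in $B\backslash G$.

In the first factor, the cell $w'$ cuts out the point $1$. The cell $w$ cuts out an open Richardson variety, which is irreducible of dimension $\ell(w)-\ell(w')=1$ \cite{Ri}. It contains the punctured root subgroup $N_{-\gamma}\smallsetminus\{1\}$ as a closed subset, so it equals it. Thus the neighbourhood meets the two cells in $F\times N'$, and $T$ acts on $F$ through $\gamma^{\pm1}$.

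Consider the functions supported in this neighbourhood. They form a $B'$-stable subsequence of \eqref{eq:two} with the same last term. This subsequence is obtained from \eqref{eq:Gm} by applying the functor
\[
V\longmapsto\cInd_T^{B'}\bigl(w'^{-1}(\chi')\otimes V\bigr).
\]
We have $w'^{-1}\cdot\chi'=s_\gamma\cdot\chi=\chi$. So Lemma \ref{l:haar} for $T\subset B'$ gives, naturally in $V$,
\[
\Ext_{B'}^{n+d\ell(w')}\bigl(\cInd_T^{B'}(w'^{-1}(\chi')\otimes V),\chi\bigr)\cong\Ext_T^n(V,A).
\]

We now apply Lemma \ref{l:trans} three times. First, $B'$ is transitive on the cell $w'$. Hence for $V=A$, restriction from $B$ to $B'$ is multiplication by a unit on $\Hc^\bullet(T,A)$. Second, $F^\times\times N'$ is an open $B'$-orbit in the cell $w$. Hence $h_w$ restricts to a generator of $\Ext^d_T(\Cc(F^\times),A)$. Third, this module is also generated by the pullback along $\gamma^{\pm 1}$ of the class $h$ of Lemma \ref{l:Gm}. That lemma then gives (ii).
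\end{proof}

\begin{coro}\label{c:lift}
Let $A=k$ and $w\in W(\chi',\chi)$. Assume that $\mu_p\subset F$, or that no $\gamma\in\Phi^+$ with $w\gamma<0$ is singular for $\chi$. Then $h_w$ has a lift in $\Ext_G^{d\ell(w)}(I(\chi'),I(\chi))$. It can be taken to be a product of classes of degree $d$ along any reduced decomposition of $w$.
\end{coro}

\begin{proof}
Let $w=s_l\cdots s_1$ be reduced, with $s_i=s_{\alpha_i}$, and put $w_i=s_i\cdots s_1$. The positive roots made negative by $w$ are the $w_{i-1}^{-1}\alpha_i$. By \eqref{eq:nu}, either $|\mu|=0$ in $k$, or $\alpha_i$ is not singular for $w_{i-1}\cdot\chi$.

In both cases Proposition \ref{p:euler}, applied to the Levi subgroup $M_i$ of $\alpha_i$, gives $e(s_i,1)=0$. So $h_{s_i}$ has a lift $t_i\in\Ext^d_{M_i}(I_{M_i}(w_i\cdot\chi),I_{M_i}(w_{i-1}\cdot\chi))$. By Proposition \ref{p:prod}, $t_1\circ\dots\circ t_l$ is a lift of $h_w$.
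\end{proof}

\subsection{The square of a rank one class}

For $\GL_2(\Qp)$ the next result is closely related to Pa\v sk\=unas's description of the generic blocks \cite{Pa}. Our proof is independent of it.

\begin{prop}\label{p:square}
Assume that $A=k$, that $\mu_p\not\subset F$, and that $\Delta=\{\alpha\}$. Put $s=s_\alpha$. Let $\chi_2=s\cdot\chi_1\neq\chi_1$ and $\pi_i=I(\chi_i)$. Then $t'\circ t=0$ for all $t\in\Ext^d_G(\pi_1,\pi_2)$ and $t'\in\Ext^d_G(\pi_2,\pi_1)$.
\end{prop}

\begin{proof}
By \eqref{eq:E1}, both spaces are lines spanned by lifts of $h_s$, and we take $t,t'$ to be such lifts. The characters $\chi_1$ and $\chi_2$ agree on the centre $Z$. In the category of representations with this central character, Frobenius reciprocity and a twist reduce extensions to $B/Z$. So \eqref{eq:E1} holds there with $T/Z$ in place of $T$, and $t,t'$ come from that category by Lemma \ref{l:trans}. It follows that
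\[
t't=I(y),\qquad tt'=I(y'),\qquad\text{with }y,y'\text{ inflated from }\Hc^{2d}(T/Z,k).
\]
The root $\alpha$ identifies $T/Z$ with $F^\times$ or with its subgroup of squares. Hence $\Hc^\bullet(T/Z,k)$ is an exterior algebra on $d+1$ generators. This finishes the proof if $d>1$.

Suppose $d=1$. The reflection $s$ inverts $T/Z$, so it fixes $y$. Restricting the identity $t\circ I(y)=I(y')\circ t$ to the open cell gives $s(y)h_s=y'h_s$. Thus $y=y'$. As $p$ is odd, it remains to prove $y=-y'$.

The character $\psi=\chi_1s(\chi_1)=\chi_2s(\chi_2)$ is trivial on $\alpha^\vee(F^\times)$, so it extends to $G$. We have $\chi_1\chi_2=\psi\,(\varepsilon\circ\alpha)$. Multiplication of functions, followed by a Haar class for $B\subset G$, defines pairings
\[
b:\pi_1\otimes\pi_2\to\psi[1],\qquad b':\pi_2\otimes\pi_1\to\psi[1].
\]
They are exchanged by the flip $\tau$ of the two factors. For any representation $V$ of $G$ we have $V\otimes\pi_2=\Ind_B^G(V\otimes\chi_2)$. By Lemma \ref{l:haar} and Frobenius reciprocity, $x\mapsto b\circ(x\otimes1)$ is therefore an isomorphism
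\begin{equation}\label{eq:perf}
\Ext^n_G(V,\pi_1)\iso\Ext^{n+1}_G(V\otimes\pi_2,\psi).
\end{equation}
The same holds with the indices exchanged.

In particular, $\Ext^2_G(\pi_i\otimes\pi_i,\psi)$ is a line. It is detected on the open orbit in $(B\backslash G)^2$, because $t$ and $t'$ are detected on the open cell. Choose a representative $\dot s$ with $\dot s^2=\alpha^\vee(-1)\in Z$. The map $f\mapsto\phi(g)=f(g,\dot sg)$ identifies the sections supported on the open orbit with $\cInd_T^G\psi$, for both values of $i$. On this space $\tau$ acts by $\phi(g)\mapsto\chi_i(\dot s^{-2})\phi(\dot sg)$, which does not depend on $i$. Since $\Ext^2_G(\cInd_T^G\psi,\psi)$ is a line by Lemma \ref{l:haar}, the flip acts on both our lines by the same sign $\lambda$. This means that
\[
b\,(1\otimes t)=\lambda\,b'\,(t\otimes1),\qquad b'\,(1\otimes t')=\lambda\,b\,(t'\otimes1).
\]
The morphisms $t\otimes1$ and $1\otimes t'$ have degree one, so they anticommute. Hence
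\[
b\,(t't\otimes1)=\lambda\,b'\,(1\otimes t')(t\otimes1)=-\lambda\,b'\,(t\otimes1)(1\otimes t')=-b\,(1\otimes tt').
\]
Finally $b\,(1\otimes I(y'))=b\,(I(y')\otimes1)$, because the multiplication $I(V)\otimes I(V')\to I(V\otimes V')$ is natural in $V$ and $V'$. By \eqref{eq:perf} we obtain $y=-y'$.
\end{proof}

\section{Application to extensions}\label{s:4}

We now prove the three theorems, in the order of the introduction. In the first two subsections $A=k$.

\subsection{The degenerate case}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Corollary \ref{c:lift}, each generator $h_w$ of \eqref{eq:E1} has a lift, given by a Yoneda product. The differentials are $\Hc^\bullet(T,k)$-linear up to sign, so they all vanish. The associated graded module of $\Ext_G^\bullet(I(\chi'),I(\chi))$ is then free on the $h_w$. Hence the lifts form a basis.

Conversely, suppose that $\mu_p\not\subset F$ and $\gamma\in\Phi_\chi$. Choose $w$ such that $\alpha=w\gamma$ is simple. Then $\alpha$ is singular for $w\cdot\chi$. It is nonzero modulo $p$, since $p$ is odd and $\langle\alpha,\alpha^\vee\rangle=2$. So $e_\alpha\ne0$. Proposition \ref{p:euler} gives $\partial_1h_{s_\alpha}\ne0$ for the pair $(w\cdot\chi,w\cdot\chi)$, and the formula fails in degree $d$.
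\end{proof}

\begin{rema}
If $\chi$ has trivial stabiliser, then $\Ext_G^{d\ell(w)}(I(w\cdot\chi),I(\chi))$ is a line. By the theorem, when $w=w_1w_2$ and the lengths add, this line is the product of the lines attached to $w_1$ and $w_2$.

If $F=\Qp$, the factors $t_i$ are extensions of admissible representations. Under the assumption of Theorem \ref{th:A}, their product is therefore also nonzero in the admissible and locally admissible categories. This gives the non-vanishing in \cite[Remarque 5.3.2]{Ha1} without Emerton's conjecture. For products of two classes, compare the results on chains of three principal series in \cite[Théorème 3.2.1]{Ha3} and \cite{JZ}.
\end{rema}

\subsection{Fields without $p$-th roots of unity}\label{ss:B}

Assume $\mu_p\not\subset F$, and put $m=d+1$ and $X=X^*(T)\otimes k$. Then $\Hc^\bullet(T,k)$ is the exterior algebra on $\bigoplus_{i=0}^d x_i\circ X$. The map $\gamma_0\otimes\dots\otimes\gamma_d\mapsto(x_0\circ\gamma_0)\cup\dots\cup(x_d\circ\gamma_d)$ embeds $X^{\otimes m}$ in it and sends $\gamma^{\otimes m}$ to $e_\gamma$.

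\begin{proof}[Proof of Theorem \ref{th:B}]
By Proposition \ref{p:euler}, the page $(E_1,\partial_1)$ is a complex $K^\bullet$ of the stated form. This proves the inequality. For equality we must show that the relevant $\partial_j$ with $j\ge2$ vanish.

\medskip\noindent\emph{Case (i).} Such a differential starts in length at least $2$. So it starts in degree at least $2d$ and ends in degree greater than $2d$. This settles $n<2d$.

For $n=2d$ we must consider a $\partial_1$-cycle $\sum_{\ell(w)=2}c_wh_w$ with $c_w\in k$. Fix $\alpha\in\Delta$. The elements covering $s_\alpha$ are the $s_\alpha s_\gamma$ with $\gamma\in\{\beta,s_\alpha\beta\}$ and $\beta\in\Delta\smallsetminus\{\alpha\}$. The simple roots are independent in $X$, because the centre is connected. Moreover, if $s_\alpha\beta\neq\beta$, then $s_\alpha\beta=\beta+j\alpha$ with $j$ prime to $p$. The coefficients of $\beta\otimes\alpha^{\otimes d}$ and $\beta^{\otimes m}$ then show that these $e_\gamma$ are linearly independent.

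Hence $c_w=0$ as soon as $w$ covers some $ws_\gamma$ with $\gamma$ singular. For $\ell(w)=2$, the two roots $\gamma$ for which $w$ covers $ws_\gamma$ are exactly the positive roots made negative by $w$. The remaining $h_w$ therefore lift, by Corollary \ref{c:lift}.

\medskip\noindent\emph{Case (ii).} By Theorem \ref{th:A} we may assume that the stabiliser is $\{1,s_\gamma\}$ with $\gamma\in\Phi_\chi$, and that $W(\chi',\chi)=\{w',w\}$ with $\ell(w')<\ell(w)$. The difference of lengths is odd. If it is $1$, there is no differential after $\partial_1$. Suppose it is at least $3$. We show by induction on $\ell(w)$ that $h_w$ has a lift.

Choose $s=s_\alpha$ with $\ell(sw)<\ell(w)$, and put $\chi''=s\cdot\chi'$. As $sw\ne w'$, we have $\chi''\ne\chi'$. So there are lifts of $h_s$
\[
t\in\Ext^d_M\bigl(I_M(\chi'),I_M(\chi'')\bigr),\qquad t'\in\Ext^d_M\bigl(I_M(\chi''),I_M(\chi')\bigr),
\]
and $t't=0$ by Proposition \ref{p:square}. Also $W(\chi'',\chi)=\{sw',sw\}$. If $\ell(sw')<\ell(w')$, then $h_{sw}$ has a lift $f$ by induction, and $f\circ t$ lifts $h_w$.

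Suppose $\ell(sw')>\ell(w')$. Let $Y$ be the closed union of the $PyB$ with $\ell(y)<\ell(sy)$ and $\ell(y)<\ell(sw)$. Let $Y^c$ be its complement. Then $w',sw'\in Y$ and $w,sw\in Y^c$. So for each of $\chi'$ and $\chi''$, a single cell contributes on $Y$ and a single cell on $Y^c$. In particular $h_{w'}$ has a lift $g$ on $C_Y(\chi')$, and $h_{sw}$ has a lift $f$ on $C_{Y^c}(\chi'')$.

By Proposition \ref{p:prod}, $g\circ t'$ lifts $h_{sw'}$. It thus generates the $\Hc^\bullet(T,k)$-module $\Ext^\bullet_B(C_Y(\chi''),\chi)$. Since $t't=0$, composition with $t$ kills this module. The obstruction to extending $f$ to $C_G(\chi'')$ lies in this module. By naturality, the obstruction to extending $f\circ t$ to $C_G(\chi')$ is zero. By Proposition \ref{p:prod} again, any extension is a lift of $h_w$.

Multiplication by $e_\gamma$ has rank generating function $(1+q)^{(r-1)m}$, graded by the degree of the source. So when the stabiliser is $\{1,s_\gamma\}$ with $\gamma$ singular, the Poincaré series of $\Ext_G^\bullet(I(\chi'),I(\chi))$ is
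\[
(1+q)^{rm}\bigl(q^{d\ell(w')}+q^{d\ell(w)}\bigr)-
\begin{cases}(1+q)^{(r-1)m+1}\,q^{d\ell(w)}&\text{if }\ell(w)=\ell(w')+1,\\0&\text{otherwise.}\end{cases}
\]

\medskip\noindent\emph{Case (iii).} The stabiliser of $\chi$ has order $1$, $2$ or $6$. By (ii) and a twist we may assume $\chi=\chi'=\varepsilon\circ\rho$. For $\GL_3$ the torus is $Z\times T/Z$. Inflation and cup product map the tensor product of $\Hc^\bullet(Z,k)$ with the spectral sequence for $\PGL_3$ to the one for $\GL_3$. This map is bijective on $E_1$ by Lemma \ref{l:trans}. So we may take $G=\PGL_3$.

Write $\Lambda=\Hc^\bullet(T,k)$, whose top degree is $2m$. Let $\Delta=\{\alpha,\beta\}$ and $\gamma=\alpha+\beta$. Omitting nonzero scalars in the entries, $K^\bullet$ is
\[
\Lambda\xrightarrow{\ \left(\begin{smallmatrix}e_\alpha\\ e_\beta\end{smallmatrix}\right)\ }\Lambda^{\oplus2}
\xrightarrow{\ \left(\begin{smallmatrix}e_\beta&e_\gamma\\ e_\gamma&e_\alpha\end{smallmatrix}\right)\ }\Lambda^{\oplus2}
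\xrightarrow{\ (e_\alpha\ \,e_\beta)\ }\Lambda,
\]
with terms of length $3,2,1,0$. Any two positive roots form a basis of $X$. So for two distinct classes $e,e'$ among $e_\alpha,e_\beta,e_\gamma$, we have $e\Lambda\cap e'\Lambda=\Lambda^{2m}$, and their common annihilator has series $((1+q)^m-1)^2$.

Let $R_l(q)$ be the generating function of the rank of the map leaving length $l$, graded by the degree in $\Lambda$ of the source. The two facts just noted give
\[
R_3=2(1+q)^m-1,\qquad R_2=2R_3-2q^m,\qquad R_1=2(1+q)^m-q^m .
\]
For $R_2$, the two summands in each row must vanish separately in source degree less than $m$. In source degree $m$, the two rows are independent linear forms.

The constant terms of the $R_l$ show that $E_2$ vanishes in $\Lambda$-degree $0$ for length at least $1$. The coefficients of $q^m$ show that it vanishes in $\Lambda$-degree $2m$ for length at most $2$. A differential $\partial_j$ with $j\geq2$ raises the $\Lambda$-degree by $jd+1\ge2m-1$. It therefore starts in $\Lambda$-degree $0$ or ends in $\Lambda$-degree at least $2m$, and so it is zero.

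For $\PGL_3$ the Poincaré series is thus
\[
(1+q)^{2m}\bigl(1+2q^d+2q^{2d}+q^{3d}\bigr)-(1+q)\bigl(q^dR_1+q^{2d}R_2+q^{3d}R_3\bigr).
\]
For $\GL_3$ it is multiplied by $(1+q)^m$.
\end{proof}

\subsection{Degree one}\label{ss:C}

\begin{lemm}\label{l:indep}
Assume $\mu_p\not\subset F$. If the roots in a subset of $\Delta$ have distinct images in $X$, their classes $e_\alpha\in\Hc^{d+1}(T,k)$ are linearly independent.
\end{lemm}

\begin{proof}
Suppose $\sum c_\alpha\alpha^{\otimes m}=0$ with $c_\beta\ne0$. Contracting with $(\beta^\vee)^{\otimes d}$ gives a relation $\sum y_\alpha\alpha=0$ in $X$, where $y_\alpha=c_\alpha\langle\alpha,\beta^\vee\rangle^d$. Here $y_\beta\ne0$, and $y$ is supported on $\beta$ and its neighbours in the Dynkin diagram. Pairing with the simple coroots shows that $y$ is a null vector of the Cartan matrix modulo $p$.

For odd $p$, an irreducible Cartan matrix is singular in only two cases. In type $A_n$ with $p\mid n+1$, its kernel is spanned by $(1,2,\dots,n)$. In type $E_6$ with $p=3$, its kernel is spanned by $(1,-1,0,1,-1)$ on the long chain. In both cases the support contains the two ends of the chain. The condition on the support of $y$ therefore forces type $A_2$ and $p=3$. The relation then says that two roots of the subset have the same image in $X$, a contradiction.
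\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Here $d=1$. For characters with values in $A^\times$, the spectral sequence gives an exact sequence
\begin{multline}\label{eq:five}
0\to\Ext^1_T(\chi',\chi)\to\Ext^1_G\bigl(I(\chi'),I(\chi)\bigr)\\
\to\bigoplus_{\alpha\in\Delta}\Hom_T(s_\alpha\cdot\chi',\chi)\xrightarrow{\ \partial_1\ }\Ext^2_T(\chi',\chi).
\end{multline}

Take $A=k$. The third term has basis $(h_{s_\alpha})_{\alpha\in\Delta'}$. By Proposition \ref{p:euler}, $\partial_1h_{s_\alpha}=0$ unless $p$ is odd and $\alpha\in\Phi_\chi$. In that case $\chi'=\chi$, and $\partial_1h_{s_\alpha}$ is a nonzero multiple of $e_\alpha$. Lemma \ref{l:indep} shows that $\partial_1$ has rank $c$. This proves (ii).

Now let $\chi,\chi'$ take values in $\cO^\times$. The modules $C_Y(\chi'\bmod\varpi^a)$ are free over $\cO/\varpi^a$, so the sequences \eqref{eq:five} form a projective system in $a$. Their terms are finite. By \eqref{eq:PD}, Haar classes reduce to Haar classes.

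We use \cite[Proposition B.2]{Ha1}. It states that, for admissible unitary Banach representations of which the first is residually of finite length, $\Ext^1$ is $E\otimes_{\cO}\varprojlim_a$ of the groups $\Ext^1$ modulo $\varpi^a$. As in \cite{Ha1}, it applies to characters and to principal series. We therefore pass to the limit in \eqref{eq:five} and tensor with $E$.

A summand with $\alpha\notin\Delta'$ is killed by a nonzero element of $\cO$ independent of $a$, so it disappears. Each $\alpha\in\Delta'$ contributes a line. If $\alpha\notin\Phi_\chi$, Proposition \ref{p:euler}(i) shows in the same way that $\partial_1$ vanishes on this line. If $\alpha\in\Phi_\chi$, then $\chi'=\chi$. By Proposition \ref{p:euler}(ii), the line then maps onto the span of $e_\alpha$ in $\Hc^2(T,E)$, because $|\mu|\ne0$ in $E$.

The simple roots are independent over $E$, and hence so are the classes $e_\alpha$. The kernel of $\partial_1$ thus has dimension $\card(\Delta'\smallsetminus\Phi_\chi)$, which proves (i).
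\end{proof}

\end{document}
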